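\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{url}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ID}{\mathrm{id}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\suf}{\mathrm{suf}}
\newcommand{\ov}{\mathrm{ov}}
\newcommand{\eps}{\varepsilon}

\title{Universal gates in a row: existence, probability and undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A reversible gate on a row of $q$-valued wires is universal if its shifts generate all gates. Salo proved that exactly two asynchronous elementary cellular automata are universal. We show that every alphabet has a universal asynchronous cellular automaton of radius one, and that for $q \geq 3$ there is a universal gate on two wires. A random gate on $n \geq 2$ wires, taken to be an odd permutation if $q$ is odd, is universal with probability $1 - q^{1-n} + O(q^{2-2n})$, uniformly in $q$ and $n$. Nevertheless, the universal gates admit no effective classification: on every alphabet, they form a $\Sigma^0_1$-complete set. This answers four questions of Salo.
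\end{abstract}

\section{Introduction}

Let $A$ be an alphabet with $q \geq 2$ letters. This paper is about the group $G$ of homeomorphisms of $A^\Z$ generated by the shift and the reversible gates, and about the \emph{universal} gates, those which generate $G$ together with the shift.

For $q = 2$, Salo \cite{Sa22} proved that the asynchronous application of an elementary cellular automaton is universal exactly for the rules 57 and 99. He asked whether every alphabet has a universal gate, whether a random gate is universal, whether a single gate can be universal on finite intervals when it may not be applied over the borders, and whether universality is $\Sigma^0_1$-complete. We answer all four questions positively, up to a parity condition in the second one.

In Section~\ref{sec:Explicit} we give, for each $q \geq 3$, a universal gate that has radius one and changes a single cell, as rule 57 does. For every $n \geq 2$ with $(q,n) \neq (2,2)$, we also give a universal gate on $n$ wires which generates all even permutations of every longer interval. This range of $(q,n)$ is optimal.

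In Section~\ref{sec:Random} we classify almost all gates. There are two evident ways to fail to be universal: fixing a constant word, and being an even permutation when $q$ is odd. Theorem~\ref{thm:Random} says that only a fraction $O(q^{2-2n})$ of the gates on $n$ wires fail for any other reason. Thus a random gate of the right parity is universal with probability
\[ 1 - q^{1-n} + O(q^{2-2n}). \]
The estimate holds whether the alphabet or the width grows. The theorem also shows that for large alphabets almost every even permutation of $A^2$ generates all even gates on intervals of length at least three. That a single gate suffices was conjectured in \cite[Section~3.3]{Sa18}.

One would like to classify the remaining gates too. In Sections~\ref{sec:Rewriting} and~\ref{sec:Undecidable} we show that no algorithm does this, on any fixed alphabet.

Single universal gates are well known when wires may be reordered, see e.g.\ \cite{Xu15}. For wires in a row and $q \geq 3$, the best earlier result we know of uses two gates \cite{Sa18}. Theorem~\ref{thm:Random} is an analog of the theorems of Dixon \cite{Di69} and Babai \cite{Ba89} on two independent random permutations, and we follow their division into intransitive, imprimitive and primitive groups. Our two permutations $f \times \ID$ and $\ID \times f$ determine each other, so each case needs a different argument. Like Babai, we use consequences of the classification of finite simple groups, though only in Lemma~\ref{lem:Giant}. The undecidability proof adapts the self-simulation method of G\'acs \cite{Ga86} and of Durand, Romashchenko and Shen \cite{DuRoSh12}.

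\section{Definitions}

Let $A = \{0, \ldots, q-1\}$. Words are indexed from $0$, and a word is \emph{constant} if all its letters are equal. The \emph{prefix} $\pre(x)$ and the \emph{suffix} $\suf(x)$ of a word $x$ are obtained by deleting its last and its first letter, respectively. They are equal exactly when $x$ is constant.

A \emph{gate of width $n$} is a permutation $f \in \Sym(A^n)$, applied to $n$ consecutive coordinates of $A^\Z$. Applying $f$ \emph{at $j$} means using the coordinates $[j, j+n-1]$, and these maps are the \emph{shifts} of $f$. A gate is universal if and only if its shifts generate all gates.

For $m \geq n$, let $H_m(f) \leq \Sym(A^m)$ be generated by the applications of $f$ at $0, \ldots, m-n$. We write $f_0 = f \times \ID$ and $f_1 = \ID \times f$ for the two generators of $H_{n+1}(f)$. For a subset $E$ of a finite set, $\Alt(E)$ is understood to fix the points outside $E$. We often identify a cycle with its support.

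Let $E \subset A^n$. An \emph{overlap} of $E$ is a word in $EA \cap AE$. Overlaps correspond to pairs $(u,v) \in E^2$ with $\suf(u) = \pre(v)$, and $\ov(E)$ is their number. For $m \geq n$, let $E^{(m)}$ be the set of words of length $m$ with a factor in $E$. We call $E$ \emph{thick} if $|A^n \setminus E| < q^{n-1}/2$. In that case every $E^{(m)}$ is thick. Moreover $Eb \cap aE \neq \emptyset$ for all $a, b \in A$, since some $w \in A^{n-1}$ has $aw, wb \in E$.

\section{How to generate alternating groups}

If $q$ is odd, adding an unused wire does not change the sign of a gate, so an even gate generates only even gates. Call $f$ \emph{admissible} if $q$ is even or $f$ is odd. Universal gates are admissible.

\begin{lemma}
\label{lem:Parity}
If $f$ is admissible and its shifts generate all gates in $\Alt(A^m)$ for all large $m$, then $f$ is universal.
\end{lemma}

\begin{proof}
If $q$ is even, every gate becomes even when an unused wire is added. If $q$ is odd, then $f$ and $\Alt(A^m)$ generate $\Sym(A^m)$.
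\end{proof}

We use the standard fact that $3$-cycles whose supports form a connected hypergraph on a set $\Delta$ generate $\Alt(\Delta)$, see \cite{BoKaSa16}. The commutator trick in the next proof is also classical.

\begin{lemma}
\label{lem:TwoGroups}
Let $H = \langle P, P' \rangle$ be a finite permutation group. Suppose that the supports of some $g \in P$ and $h \in P'$ meet in a single point $x$, and that $P$ and $P'$ are primitive on the orbits $Px$ and $P'x$, respectively. Then $\Alt(Hx) \leq H$.
\end{lemma}

\begin{proof}
The transposition $t = (x \; gx)$ agrees with $g$ on the support of $h$. Hence $ghg^{-1}h^{-1} = thth^{-1} = (x \; gx)(hx \; gx)$ is a $3$-cycle on $\{x, gx, hx\}$.

The supports of all $3$-cycles of $H$ form a hypergraph whose components are permuted by $H$. Let $\Delta$ be the component of $x$, so that $\Alt(\Delta) \leq H$. The set $\Delta \cap Px$ is a block for $P$ containing $x$ and $gx$, so it equals $Px$. Thus every element of $P$ maps $x$ into $\Delta$, and therefore preserves $\Delta$. The same holds for $P'$, so $Hx \subset \Delta$.
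\end{proof}

\begin{lemma}
\label{lem:Seed}
Suppose $f \in \Sym(A^n)$ has a cycle $S$ of prime length $p$, no other cycle of $f$ has length divisible by $p$, and $S$ has exactly one overlap $x$. Then $H_{n+1}(f)$ contains the alternating group on the orbit of $x$.
\end{lemma}

\begin{proof}
Some power $c$ of $f$ has support $S$. The supports of $c_0$ and $c_1$ are $SA$ and $AS$. The orbits of $x$ under $\langle f_0 \rangle$ and $\langle f_1 \rangle$ have prime size, so Lemma~\ref{lem:TwoGroups} applies.
\end{proof}

The case $E = A^m$ of the following lemma is in \cite{Sa18}.

\begin{lemma}
\label{lem:Grow}
Let $m \geq 3$, $(q,m) \neq (2,3)$, and let $E \subset A^m$ be thick. If $\Alt(E) \leq H_m(f)$, then $\Alt(E^{(k)}) \leq H_k(f)$ for all $k \geq m$.
\end{lemma}

\begin{proof}
By induction we may take $k = m+1$. Let $P$ and $P'$ be the copies of $\Alt(E)$ acting on prefixes and on suffixes. Their nontrivial orbits are the sets $Eb$ and $aE$, on which they are primitive. By thickness, $E^{(m+1)} = EA \cup AE$ is an orbit of $\langle P, P' \rangle$.

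Choose $aw, wb \in E$. The assumptions give $|E| \geq 3q+2$. So there are distinct $u, u' \in E$ with suffixes other than $w$, and then distinct $v, v' \in E$ with prefixes outside $\{w, \suf(u), \suf(u')\}$. The supports of $(aw \; u \; u')_0$ and $(wb \; v \; v')_1$ meet only in $awb$. Apply Lemma~\ref{lem:TwoGroups}.
\end{proof}

\section{How to generate $G$ on every alphabet}
\label{sec:Explicit}

\begin{theorem}
\label{thm:Width}
There is a universal gate of width $n$ if and only if $n \geq 2$ and $(q,n) \neq (2,2)$. In these cases it can be chosen so that $\Alt(A^m) \leq H_m(f)$ for all $m > n$.
\end{theorem}

\begin{proof}
Gates of width one do not make cells interact, and binary gates of width two are affine, so the condition is necessary.

Suppose it holds. Let $u = 0^n$ and $z = 1^{n-1}0$. Let $v = 10^{n-2}1$ if $n \geq 3$, and $v = 12$ if $n = 2$. Put $D = \{u,v\}$ if $q$ is odd, and $D = \{u,v,z\}$ if $q$ is even. Then $C = A^n \setminus D$ has odd size. Let $f$ be the product of $(u \; v)$ and any cycle with support $C$. It is odd, and the only overlap of $\{u,v\}$ is $0^{n+1}$. By Lemmas~\ref{lem:Parity}, \ref{lem:Seed} and~\ref{lem:Grow}, it is enough to show that $H_{n+1}(f)$ is transitive.

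Each of the sets $Cb$ and $aC$ lies in an orbit, and they meet if some $w \in A^{n-1}$ has $aw, wb \notin D$. For odd $q$ this excludes at most two of the $q^{n-1} \geq 3$ words $w$. For even $q$ it excludes at most three of the $q^{n-1} \geq 4$ words, unless $(a,b) = (1,0)$. Hence $CA \cup AC$ lies in one orbit.

Any other orbit $Y$ consists of overlaps of $D$. No word of $Y$ has prefix $u$ or $v$: otherwise $Y$ contains some $vb$, whose suffix is nonzero and does not begin with $1$, so is not in $D$. Thus all words of $Y$ have prefix $z$. None has suffix $u$ or $v$, since otherwise $Y$ contains words $au$ and $av$, which have different prefixes. So a word of $Y$ has both prefix and suffix $z$. This is impossible, as $z$ is not constant.
\end{proof}

In particular, $G$ is $2$-generated for every alphabet. We next give analogs of rule 57. Let $q \geq 3$, let $p$ be the least prime factor of $q-1$, and let $\gamma = (0 \; 1 \; \cdots \; p-1) \in \Sym(A)$. Define a gate $e$ of width three which changes only the middle letter:
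\[ e(a,b,c) = \begin{cases} (a, \gamma(b), c) & \text{if } a = c = 0, \\ (a, b+1 \bmod q, c) & \text{otherwise.} \end{cases} \]

\begin{theorem}
\label{thm:CA}
For every $q \geq 3$, the gate $e$ is universal.
\end{theorem}

\begin{proof}
For $m \geq 2$, the set $B_m = 0A^m0$ is an orbit of $H_{m+2}(e)$. Indeed, the end letters never change, the zero word can be made nonzero, and an inner letter with a nonzero neighbor can be given any value. So every word of $B_m$ can be turned into $01^m0$.

We claim that $\Alt(B_m) \leq H_{m+2}(e)$. For $m = 2$ this is Lemma~\ref{lem:Seed}: the cycle $\{0i0 \mid i < p\}$ has the single overlap $0000$, and the other cycles have length $1$ or $q$. To pass from $m$ to $m+1$, apply Lemma~\ref{lem:TwoGroups} to the two copies of $H_{m+2}(e)$ in $H_{m+3}(e)$. In each copy use a $3$-cycle on $\{0^{m+2}, 01^m0, 02^m0\}$, a set whose only overlap is $0^{m+3}$.

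Let $K$ be generated by the shifts of $e$, and let $g \in \Alt(A^m)$. For words $\alpha, \beta$, let $g[\alpha, \beta]$ apply $g$ in $[0,m-1]$ if this interval is preceded by $\alpha$ and followed by $\beta$, and do nothing otherwise. By the claim, $g[0\alpha, \beta 0] \in K$ for all $\alpha, \beta$. For a letter $a \neq 0$, conjugating $g[0a, \beta 0]$ by the powers of $e$ centered at $-2$ gives $g[a'a, \beta 0]$ for all $a' \in A$. Their product is $g[a, \beta 0]$. Multiplying over all $a$, including $a = 0$, removes the condition on the left. The same argument then removes the condition on the right, so $g \in K$.

If $q$ is odd, then $p = 2$ and $e$ is odd. So Lemma~\ref{lem:Parity} applies in all cases.
\end{proof}

\section{Random gates}
\label{sec:Random}

In this section $n \geq 2$, and
\[ N = q^n, \qquad \Omega = A^{n+1}, \qquad d = |\Omega| = qN, \qquad \eps = q/N = q^{1-n}. \]
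Note that $q \leq N^{1/2}$ and $N^{-1} \leq \eps \leq N^{-1/2}$. All implied constants are absolute, so we may assume that $N$ is large. Let $f \in \Sym(A^n)$ be uniformly random, and let $H = \langle f_0, f_1 \rangle$.

We need two standard facts about cycles. First, the number of $j$-cycles of $f$ has $r$th factorial moment at most $j^{-r}$. So if $Z_j$ is the union of the cycles of length at most $j$, then $\E|Z_8|^4 = O(1)$. Given its size, $Z_j$ is a uniformly random subset of $A^n$.

Second, the number $k$ of cycles satisfies $\E 2^k = N+1$. So $f$ has at most $K = \lceil 3 \log_2 N \rceil$ cycles with probability $1 - O(\eps^2)$. By \emph{fixing the cycle type} we mean conditioning on such a type. Then $f = \pi g \pi^{-1}$, where $g$ is fixed and has at most $K$ cycles, and $\pi \in \Sym(A^n)$ is uniform. Each of $g_0, g_1$ has at most $qK$ cycles.

Say that $x, y \in \Omega$ \emph{touch} if $\{\pre(x), \suf(x)\}$ meets $\{\pre(y), \suf(y)\}$. Each word touches at most $4q$ words.

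\begin{lemma}
\label{lem:Overlaps}
Let $Z \subset A^n$ be a uniformly random set of size $z$. Then $\E\binom{\ov(Z)}{2} = O(z^4\eps^2)$. If $z \leq N/2$, then $\Pr(\ov(Z) > 8) = O(z^6 \eps^3)$.
\end{lemma}

\begin{proof}
Let $x \neq y$ be words of $\Omega$ with $j$ distinct words among their prefixes and suffixes, so $2 \leq j \leq 4$. Both are overlaps with probability at most $(z/N)^j$. It suffices to show that there are $O(q^2N^{j-2})$ such pairs. This is clear for $j = 4$. If $j = 3$, then the words touch or one is constant, which leaves $O(q^2N)$ pairs. If $j = 2$ and one word is constant, then the other is constant or touches it. If $j = 2$ and neither is constant, then $\pre(x) = \suf(y)$ and $\suf(x) = \pre(y)$, so $x$ has period two and determines $y$. Both cases leave $O(q^2)$ pairs.

For the second claim, draw the words of $Z$ one at a time. Call a draw \emph{special} if it is constant, or if its prefix or suffix is the prefix or suffix of an earlier draw. Given the past, this has probability at most $(q + 4zq)/(N-z) \leq 10z\eps$. So there are three or more special draws with probability $O(z^6\eps^3)$. Suppose there are at most two. The prefixes and suffixes of the other words are all distinct. Hence these words form no overlaps with each other, and at most two with each special word. The special words form at most four among themselves.
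\end{proof}

\begin{lemma}
\label{lem:Orbit}
With probability $1 - O(\eps^2)$, $H$ has an orbit of size at least $d-1$.
\end{lemma}

\begin{proof}
Fix the cycle type, and let $L = \lceil \log^4 N \rceil$. Let $M$ be the image under $\pi$ of a longest cycle of $g$. We reveal $\pi$ one value at a time, asking for images or preimages. While at most $2L$ values are known, a word with unknown preimage lies in $M$ with conditional probability at least $(N/K - 2L)/N \geq 1/(2K)$.

Let $a, b \in A$. There are at least $N^{1/2}$ pairs $(aw, wb)$ with $w \in A^{n-1}$. At most one has equal entries, and each word occurs in at most two. So we can select $L$ pairs with $2L$ distinct entries. Revealing their preimages gives
\[ \Pr(Mb \cap aM = \emptyset) \leq (1 - (2K)^{-2})^L. \]

Next let $b \in A$, and let $C$ be the image of another cycle of $g$, of length at least $L$. In each of $\lfloor L/2 \rfloor$ rounds, reveal a new word $u$ of $C$, and then the preimage of $\suf(u)b$. The word $u$ is uniform among the words not yet revealed. For at most $qL+1$ of these, $\suf(u)b$ equals $u$ or was revealed earlier. So in each round $\suf(u)b \in M$ with conditional probability at least $1/(4K)$, and
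\[ \Pr(Cb \cap AM = \emptyset) \leq (1 - (4K)^{-1})^{\lfloor L/2 \rfloor}. \]
The same bound holds for $bC \cap MA$.

These are at most $q^2 + 2qK$ events, each of probability at most $\exp(-c\log^2 N)$ for some constant $c > 0$. If none occurs, then $MA \cup AM$ lies in one orbit $\Gamma$, and every word outside $\Gamma$ is an overlap of $Z_L$. We have $|Z_L| \leq KL$ and $(KL)^6\eps^3 = O(\eps^2)$. By Lemma~\ref{lem:Overlaps}, $|\Omega \setminus \Gamma| \leq 8$ with probability $1 - O(\eps^2)$.

In that case the words outside $\Gamma$ have orbits of size at most $8$, so they are overlaps of $Z_8$. Without the conditioning, Lemma~\ref{lem:Overlaps} gives $\Pr(\ov(Z_8) \geq 2) = O(\eps^2 \E|Z_8|^4) = O(\eps^2)$.
\end{proof}

\begin{lemma}
\label{lem:Primitive}
The probability that $H$ is imprimitive on an orbit of size at least $d-1$ is $O(\eps^2)$.
\end{lemma}

\begin{proof}
We first observe that a permutation of $\Omega$ with $r$ cycles preserves at most $d^{2r}$ equivalence relations. Number the cycles and choose a point $x_i$ in each. For each $i$, record the first return time of $x_i$ to its class, and a point equivalent to $x_i$ in the earliest possible cycle. The return times determine the relation on each cycle. The recorded points identify every point with one in the earliest cycle that meets its class. So these data determine the relation.

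By a \emph{block system} we mean a partition of a set $\Gamma \subset \Omega$ with $|\Gamma| \geq d-1$ into classes of a common size $s$, where $2 \leq s \leq d/2$. We identify it with the set $R$ of ordered pairs of distinct equivalent points, so that
\[ d(s-1)/2 \leq |R| \leq d^2/2. \]
Fix the cycle type. If $H$ preserves a block system, then this system equals $\pi_0R = \pi_1R'$, where $R$ is a $g_0$-invariant system and $R'$ is a $g_1$-invariant one. There are at most $d^{4qK} = \exp(O(N^{1/2}\log^2 N))$ such pairs. It is therefore enough to show that $\Pr(\pi_0R = \pi_1R') \leq \exp(-cN)$ for fixed $R, R'$, with an absolute $c > 0$. We may assume that they have the same class size and that $|R| = |R'|$.

Let $X(\pi) = |\pi_0R \cap \pi_1R'|$. Let $r_{bb'}$ count the pairs in $R$ with last letters $b, b'$, and let $r'_{aa'}$ count the pairs in $R'$ with first letters $a, a'$. To bound $\E X$, we consider three kinds of pairs of distinct words $x = awb$, $y = a'w'b'$.
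\begin{itemize}
\item The four prefixes and suffixes are distinct. Then $(x,y) \in \pi_0R \cap \pi_1R'$ with probability at most $r_{bb'}r'_{aa'}/(N-3)^4$. These pairs contribute at most $(N/q)^2|R|^2/(N-3)^4 \leq (1/2 + O(1/N))|R|$.
\item One of $x, y$ is constant. At most $2q(s-1) \leq 4|R|/N$ such pairs lie in $\pi_0R$.
\item The words touch. If their prefixes differ, then $(x,y) \in \pi_0R$ with probability at most $r_{bb'}/(N(N-1))$. For given $b, b'$ there are at most $4qN$ touching pairs, so the contribution is $O(\eps|R|)$. If the prefixes are equal, then the suffixes differ, and we argue in the same way with $R'$.
\end{itemize}
Thus $\E X \leq 2|R|/3$ for large $N$.

Composing $\pi$ with a transposition changes each of $\pi_0, \pi_1$ at $2q$ points. It therefore changes $X$ by at most $8q(s-1) \leq \lambda$, where $\lambda = 16|R|/N$. So, as in \cite{Ma79}, revealing $\pi$ one value at a time gives a martingale for $X$ with $N$ increments bounded by $\lambda$. Azuma's inequality gives $\Pr(X \geq \E X + t) \leq \exp(-t^2/(2N\lambda^2))$. Taking $t = |R|/3$, we get $\Pr(X = |R|) \leq \exp(-cN)$.
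\end{proof}

We now use two theorems on primitive groups of degree $m$. Such a group has order less than $50m^{\sqrt m}$ unless it contains the alternating group (Mar\'oti \cite{Ma02}). The number of conjugacy classes of such groups is $m^{O(\log m)}$ (Pyber and Shalev \cite{PySh97}).

\begin{lemma}
\label{lem:Giant}
The probability that $H$ is primitive on an orbit $\Gamma$ of size at least $d-1$, but does not contain $\Alt(\Gamma)$, is $O(\eps^2)$.
\end{lemma}

\begin{proof}
The map $\pi \mapsto \pi_0^{-1}\pi_1$ is injective. Indeed, if $\pi$ and $\pi'$ have the same image, then $\rho = \pi'\pi^{-1}$ satisfies $\rho_0 = \rho_1$. Now $\rho_1$ never changes coordinate $0$, and if $\rho_0$ never changes coordinate $i < n$, then $\rho_1$ never changes coordinate $i+1$. By induction $\rho = \ID$.

By the two cited theorems and $d \leq N^{3/2}$, the pairs $(h,h')$ in $\Sym(\Omega)$ that generate a group as in the statement form $\exp(O(N^{3/4}\log N))$ classes under simultaneous conjugation. Fix one such pair, and fix the cycle type. Suppose that $\theta h \theta^{-1} = f_0$ and $\theta h' \theta^{-1} = f_1$. Then $\alpha = \pi_0^{-1}\theta$ conjugates $h$ to $g_0$, and $\beta = \pi_1^{-1}\theta$ conjugates $h'$ to $g_1$. A conjugating map is determined by its value at one point of each cycle, so there are at most $d^{2qK}$ possibilities for $(\alpha, \beta)$. Each determines $\pi_0^{-1}\pi_1 = \alpha\beta^{-1}$, and hence $\pi$. So the conditional probability of the event in the statement is at most $\exp(O(N^{3/4}\log N))/N!$.
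\end{proof}

\begin{theorem}
\label{thm:Random}
Let $q, n \geq 2$ and $\eps = q^{1-n}$. Choose $f$ uniformly among all permutations of $A^n$, among the even ones, or among the odd ones.
\begin{enumerate}
\item With probability $1 - 2\eps + O(\eps^2)$, we have $\Alt(A^{n+1}) \leq H_{n+1}(f)$.
\item With probability $1 - \eps + O(\eps^2)$, we have $\Alt(A^m) \leq H_m(f)$ for all $m \geq n+2$.
\item Outside an event of probability $O(\eps^2)$, $f$ is universal if and only if it is admissible and fixes no constant word.
\end{enumerate}
A uniformly random admissible gate of width $n$ is universal with probability $1 - \eps + O(\eps^2)$.
\end{theorem}

\begin{proof}
Conditioning on the sign at most doubles probabilities and expectations of nonnegative variables. By the last three lemmas, outside an event of probability $O(\eps^2)$ the group $H$ has at most one fixed point and contains $\Alt(\Gamma)$, where $\Gamma$ is the set of the other points.

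The number of fixed points of $H$ is $\ov(Z_1)$. Since the alternating group is $2$-transitive, in all three models
\[ \E \, \ov(Z_1) = \frac{q}{N} + \frac{qN-q}{N(N-1)} = 2\eps, \]
where the first term comes from the constant words. By Lemma~\ref{lem:Overlaps} and inclusion-exclusion, $H$ has a fixed point with probability $2\eps + O(\eps^2)$, and a constant one with probability $\eps + O(\eps^2)$. This gives the first item.

If $f$ fixes a constant word $a^n$, then its shifts fix $a^\Z$, and every $H_m(f)$ fixes $a^m$. Otherwise $\Gamma^{(m)} = A^m$ for $m \geq n+2$, since a nonconstant word cannot occur at two consecutive positions. As $\Gamma$ is thick, Lemmas~\ref{lem:Grow} and~\ref{lem:Parity} give the remaining claims.
\end{proof}

\section{Rewriting systems}
\label{sec:Rewriting}

We will reduce the following nilpotency problem to universality.

\begin{definition}
Let $k \geq 2$ and $\Sigma = \{0,1\}^k$. A \emph{$k$-bit system} is a set $T$ of pairs $(u,v)$ with $u, v \in \Sigma^2$. A \emph{move} replaces a factor $u$ of a word by $v$, or $v$ by $u$. A letter is \emph{bad} if its first bit is $1$, and \emph{good} otherwise. A word is \emph{dead} if moves can turn it into a word with a bad letter, and \emph{live} otherwise. The system is \emph{nilpotent} if all long enough words are dead.
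\end{definition}

This is nilpotency of a semigroup with zero given by length-preserving relations. For related constructions of finitely presented objects that are nil but not nilpotent, see \cite{IvKa14,Op26}; we do not use them. Writing down the rules of a Turing machine is not enough here, because long words without a head must also die. Instead we build a sequence of systems, each simulating the next.

A \emph{description} of a $k$-bit system $T$ is a tuple $(P,s,k,t)$, where $P$ is a Turing machine and $s$ is a string, such that $(u,v) \in T$ exactly when $P$ accepts $(s,u,v)$ within $t$ steps.

\begin{lemma}
\label{lem:Simulation}
There is a constant $c_0$ such that to each description $(P,s,k,t)$ of a system $T$, and each $k' \geq c_0\log(|P|+|s|+k+t)$, one can associate a $k'$-bit system $T'$ with the following properties.
\begin{enumerate}
\item Given the description and $k'$, membership in $T'$ can be decided in time polynomial in $|P|+|s|+k+k'+\log t$.
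\item If $T$ is nilpotent, then so is $T'$.
\item If $T$ has a live word of length $m \geq 1$, then $T'$ has one of length at least $2m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the succinct form of the Cook--Levin theorem, see \cite[Section~20.1]{Pa94}. It gives a 3-CNF formula $\Psi(u,v,c)$ such that $(u,v) \in T$ if and only if $\Psi(u,v,c)$ holds for some bit string $c$. The length $|c|$ and the number $J$ of clauses are polynomial in $|P|+|s|+k+t$. These numbers, and the clause with a given index, can be computed in time polynomial in $|P|+|s|+k+\log t$. Let $Q = \max(k, |c|)$.

A letter of $T$ will be stored in $Q$ cells. To make a move, a head locks $2Q$ cells, guesses the other side of the move and the string $c$, and checks $\Psi$.

\emph{The check.} Consider positions $j \in [0,2Q-1]$, each holding three bits $y_j = (y_j^0, y_j^1, y_j^2)$. Read the two letters of $u$ from the bits $y^0$ in $[0,k-1]$ and $[Q,Q+k-1]$. Read $v$ in the same way from the bits $y^1$, and $c$ from the first bits $y^2$.

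A head walks from $0$ to $2Q-1$, and then makes $J$ round trips to $0$ and back. Let $h(\tau)$ be its position at time $\tau \in [0,\tau^*]$, where $\tau^* = (2J+1)(2Q-1)$. It carries a register $(\rho_1, \rho_2) \in \Z_4 \times \Z_{J+1}$, which does not change during the first walk. In the $i$th round trip, let $\lambda_j$ be the number of literals of the $i$th clause made true by $y_j$. A step from $j$ to $j-1$ adds $\lambda_j$ to $\rho_1$, and a step from $j-1$ to $j$ subtracts it. In the step from $0$ to $1$, before subtracting, we add $1$ to $\rho_2$ if $\rho_1 + \lambda_0 = 0$.

Each step permutes the register values, in a way that depends only on $\tau$ and the two cells involved. If the register starts at zero, then it ends at zero exactly when $\Psi(u,v,c)$ holds, since $\rho_2$ counts the false clauses.

\emph{The letters.} An \emph{idle} letter consists of an \emph{address} in $\Z_Q$ and one bit. A \emph{block at time $\tau$} is a word of \emph{locked} letters $(j, y_j, \text{mark})$, for $j = 0, \ldots, \min(\tau, 2Q-1)$. The mark is $\rhd$ for $j < h(\tau)$ and $\lhd$ for $j > h(\tau)$. The letter at $h(\tau)$ is the \emph{head}, and its mark consists of $\tau$, a register value and a \emph{mode} $\mu \in \{0,1\}$. The \emph{current bit} of position $j$ is $y_j^\mu$, and its address is $j \bmod Q$. The current bit of an idle letter is its only bit.

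All these letters can be written as $k'$-bit strings beginning with $0$. Let $\bot = 1^{k'}$. A word is \emph{well formed} if it is a concatenation of idle letters and blocks, and its addresses are consecutive.

A word of length two is \emph{legal} if it is a factor of a well-formed word. Explicitly, the addresses are consecutive, and one of the following holds.
\begin{itemize}
\item The letters have positions $j, j+1$, and their marks are $\rhd\rhd$, or $\rhd$ and a head, or a head with $\tau \geq 2Q-1$ and $\lhd$, or $\lhd\lhd$.
\item The first letter is idle or can end a block, and the second is idle or can begin one.
\end{itemize}
Suppose all factors of length two of a word are legal. Following the first alternative in both directions from a locked letter, we find a whole block around it, unless we reach an end of the word. So the word becomes well formed after deleting at most $2Q$ letters from each end.

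A word of length two is \emph{fatal} if it is not legal, or contains an idle letter with address $0$ and bit $1$, or contains a head with time $0$ and nonzero register.

\emph{The moves.} The system $T'$ has the following moves and their reverses. A move on one letter is allowed with any neighbor on either side.
\begin{itemize}
\item[(a)] An idle letter with address $0$ becomes a block at time $0$ with zero register. The mode and bits are arbitrary, except that the current bit is kept.
\item[(b)] A head with $\tau < 2Q-1$, followed by an idle letter with the next address, steps onto that letter and locks it, leaving the mark $\rhd$. The new bits are arbitrary, except that the current bit is kept.
\item[(c)] A head with $2Q-1 \leq \tau < \tau^*$ takes its next step inside its block, updating the register and the two marks.
\item[(d)] A head with time $\tau^*$ and zero register changes its mode.
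\item[(e)] A fatal word becomes $\bot\bot$.
\end{itemize}
Moves (b) and (c) increase the time by one and keep the mode. Recognizing a move needs only arithmetic and at most one clause of $\Psi$, which gives the first property.

Call $Q$ consecutive cells with addresses $0, \ldots, Q-1$ a \emph{colony}. It \emph{represents} the letter of $T$ formed by its first $k$ current bits.

\emph{The second property.} Take a long word over the alphabet of $T'$. If we ever see a fatal factor, the word is dead. So we may assume it is well formed, after discarding its ends. Any block can be run backward to time $0$, since register updates are invertible. There it gives a fatal factor or can be removed by (a). We thus reach an idle word whose colonies represent a long word of $T$.

Every move of $T$ can now be carried out. To replace $u$ by $v$, where $(u,v) \in T$, lock the two colonies in mode $0$ while writing $v$ and a suitable $c$. Run to time $\tau^*$, change the mode, and run backward until the cells are idle. To replace $v$ by $u$, start in mode $1$. Since $T$ is nilpotent, we can make a colony represent a bad letter, and then its first cell gives a fatal factor.

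\emph{The third property.} Let $w$ be live in $T$, and start from $|w|$ idle colonies representing $w$. Call a block at time $\tau$ \emph{genuine} if its register is the result of the first $\tau$ steps on its bits, starting from zero. This does not depend on the mode. We claim that every reachable word is well formed, has the original addresses, has only genuine blocks, and represents a word obtained from $w$ by moves of $T$.

Moves (a)--(c) and their reverses preserve this, as they change no current bit. Move (d) applies to a genuine block only if $\Psi(u,v,c)$ holds, and then it performs a move of $T$ on the represented word. Finally, since $w$ is live, a word as in the claim contains no fatal factor and no $\bot$, so (e) applies in neither direction. This proves the claim. Hence the starting word, of length $Q|w| \geq 2|w|$, is live.
\end{proof}

\begin{lemma}
\label{lem:Nilpotency}
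From a Turing machine $M$ one can compute a system which is nilpotent if and only if $M$ halts on the empty input.
\end{lemma}

\begin{proof}
Define a machine $U$ on inputs $(s,u,v)$, where $s = (P,M,1^k)$ and $u, v$ are words of two $k^2$-bit letters. If $M$ halts within $k$ steps, $U$ accepts exactly when all bits of $v$ are $1$. Otherwise it decides whether $(u,v)$ belongs to the system given by Lemma~\ref{lem:Simulation} for the description
\[ (P, \; (P,M,1^{k+1}), \; (k+1)^2, \; 2^k) \]
and $k' = k^2$, rejecting if this $k'$ is too small. By the first property, $U$ runs in polynomial time, whatever $P$ is.

Let $T_k$ be the $k^2$-bit system accepted by $U$ with $s = (U,M,1^k)$. Let $k_0 = |M| + c$ for a large constant $c$. For $k \geq k_0$ the value $k' = k^2$ is large enough, and $U$ decides $T_{k+1}$ within $2^k$ steps. Hence $T_k = T_{k+1}'$, unless $M$ halts within $k$ steps.

If $M$ halts, take the least $k \geq k_0$ such that it halts within $k$ steps. All words of length two are dead in $T_k$. By the second property, $T_{k-1}, \ldots, T_{k_0}$ are nilpotent as well. Suppose $M$ does not halt. A single good letter is a live word of any $T_k$, since no move applies to it. By the third property, $T_{k_0}$ has a live word of length at least $2^{k-k_0}$ for every $k \geq k_0$. So $T_{k_0}$ is the required system.
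\end{proof}

\section{Undecidability of universality}
\label{sec:Undecidable}

\begin{theorem}
\label{thm:Undecidable}
For every fixed $q \geq 2$, the set of universal gates is $\Sigma^0_1$-complete.
\end{theorem}

\begin{proof}
A gate is universal exactly when some product of its shifts equals a fixed gate from Theorem~\ref{thm:Width}, so the set is $\Sigma^0_1$, as noted in \cite{Sa22}. By Lemma~\ref{lem:Nilpotency}, it remains to compute from a $k$-bit system $T$ a gate which is universal if and only if $T$ is nilpotent. List the pairs of $T$ with distinct sides as $(u_i, v_i)$, $0 \leq i < r$.

\emph{The gate.} Fix an odd prime $p$ not dividing $q$. Let $\ell \geq \max(r, 2k+3, p+2)$ be a multiple of $p$, and let $n = 4\ell$. Encode a letter with bits $b_1, \ldots, b_k$ by the \emph{code word}
\[ \kappa(b_1 \cdots b_k) = 11 \, 0b_1 \, 0b_2 \cdots 0b_k \, 0^{\ell-2k-2} \in A^\ell. \]
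A code word ends in $0$ and contains $11$ only at its start. Therefore two occurrences of code words at different positions are disjoint.

For $0 \leq i < \ell$, let $V_i \subset A^n$ consist of the words containing at position $i$ some $\kappa(a_1a_2a_3)$ with $a_3$ good. These sets are disjoint, and their union $V$ has size $\ell 2^{3k-1}q^\ell$. Let
\[ S = \{0^n\} \cup \{10^{n-1-j}1^j \mid 1 \leq j < p\}, \qquad C = A^n \setminus (V \cup S). \]
Take $\ell$ so large that $C$ is thick. The only overlap of $S$ is $0^{n+1}$. Every word of $V$ has a $1$ in $[\ell, 2\ell-1]$. Hence $S \cap V = \emptyset$, and
\begin{equation}
\label{eq:Escape}
\suf(x)b \in C \quad \text{for all } x \in S \setminus \{0^n\} \text{ and } b \in A.
\end{equation}

Let $f$ act as a single cycle on $S$ and as a single cycle on $C$. On $V_i$ with $i < r$, let it exchange $a_1a_2 = u_i$ with $a_1a_2 = v_i$, keeping the rest of the word. Let it fix the other words of $V$. Thus the position of the gate relative to the code words selects the move.

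The number of transpositions on $V$ is $r2^{k-1}q^\ell$, which is even. If $q$ is odd, then $|C|$ is even, so $f$ is odd. Thus $f$ is admissible.

Since $p$ divides $|V|$ and $|S|$ but not $q^n$, it does not divide $|C|$. So Lemma~\ref{lem:Seed} applies to $S$. By \eqref{eq:Escape} the orbit of $0^{n+1}$ meets $AC$, so by thickness it contains $C^{(n+1)}$. Lemma~\ref{lem:Grow} now gives
\begin{equation}
\label{eq:Big}
\Alt(C^{(m)}) \leq H_m(f) \quad \text{for all } m > n.
\end{equation}

\emph{Suppose $T$ is not nilpotent.} Factors of live words are live, so by compactness there is a bi-infinite word $y$ all of whose finite factors are live. Let $y'$ be obtained from $y$ by finitely many moves. Its letters are good, so all factors of length $n$ of $\kappa(y')$ lie in $V$, and each shift of $f$ performs a move or does nothing. Hence no point in the orbit of $\kappa(y)$ contains $0^n$. Some gate does map $\kappa(y)$ to such a point, so $f$ is not universal.

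\emph{Suppose all words of length $t$ are dead.} Let $m \geq (t+7)\ell$. We claim that every orbit $Y$ of $H_m(f)$ meets $C^{(m)}$. If $Y$ does not, then in any $x \in Y$ the factor of length $n$ at any position $j < m-n$ lies in $V$. For otherwise it lies in $S$, we can make it nonzero by applying $f$ at $j$, and then the factor at $j+1$ lies in $C$ by \eqref{eq:Escape}.

Fix $x \in Y$, and let its factor at $0$ lie in $V_i$. A word of $V$ with a code word at position $i' < \ell$ lies in $V_{i'}$. So by induction the factors of $x$ at $i, i+\ell, \ldots, i+(t-1)\ell$ lie in $V_0$. Thus $x$ contains at $i+2\ell$ the code of a word $w$ of $t$ good letters. Any move on $w$ is performed by a shift of $f$: to use the pair $(u_{i'}, v_{i'})$ on the two code words starting at $j$, apply $f$ at $j-i'$. The result is again in $Y$, with the same alignment, so the new $w$ again has only good letters. Hence $w$ is live, a contradiction.

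By the claim, the images of $C^{(m)}$ under $H_m(f)$ cover $A^m$. Each contains more than half of the words, so they meet pairwise. By \eqref{eq:Big}, $H_m(f)$ contains the alternating group on each of them, and therefore contains $\Alt(A^m)$. By Lemma~\ref{lem:Parity}, $f$ is universal.
\end{proof}

In particular, no computable function of $n$ bounds the number of wires that a universal gate of width $n$ needs in order to implement a fixed universal gate. By Theorem~\ref{thm:Random}, $n+1$ wires are almost always enough.

\section{Questions and future work}

We do not know whether the probabilities in Theorem~\ref{thm:Random} have full asymptotic expansions, or whether Lemma~\ref{lem:Giant} can be proved without the classification of finite simple groups.

The gates in Theorem~\ref{thm:Undecidable} change many cells. Is universality decidable for gates that change a single cell, that is, for asynchronous cellular automata of arbitrary radius?

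We have considered only full shifts on $\Z$. The questions of \cite{Sa22} about mixing subshifts of finite type, and about wires indexed by other groups, are not addressed here.

\begin{thebibliography}{99}

\bibitem{Ba89} L. Babai. The probability of generating the symmetric group. \emph{J. Combin. Theory Ser. A} 52 (1989), 148--153.

\bibitem{BoKaSa16} T. Boykett, J. Kari and V. Salo. Strongly universal reversible gate sets. arXiv:1602.04967, 2016.

\bibitem{Di69} J. D. Dixon. The probability of generating the symmetric group. \emph{Math. Z.} 110 (1969), 199--205.

\bibitem{DuRoSh12} B. Durand, A. Romashchenko and A. Shen. Fixed-point tile sets and their applications. \emph{J. Comput. System Sci.} 78 (2012), 731--764.

\bibitem{Ga86} P. G\'acs. Reliable computation with cellular automata. \emph{J. Comput. System Sci.} 32 (1986), 15--78.

\bibitem{IvKa14} I. Ivanov-Pogodaev and A. Kanel-Belov. Construction of infinite finitely presented nilsemigroup. arXiv:1412.5221, 2014.

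\bibitem{Ma02} A. Mar\'oti. On the orders of primitive groups. \emph{J. Algebra} 258 (2002), 631--640.

\bibitem{Ma79} B. Maurey. Construction de suites sym\'etriques. \emph{C. R. Acad. Sci. Paris S\'er. A-B} 288 (1979), A679--A681.

\bibitem{Op26} OpenAI. An infinite finitely presented periodic group. Preprint, \url{github.com/openai/math}, 2026.

\bibitem{Pa94} C. H. Papadimitriou. \emph{Computational Complexity}. Addison-Wesley, 1994.

\bibitem{PySh97} L. Pyber and A. Shalev. Asymptotic results for primitive permutation groups. \emph{J. Algebra} 188 (1997), 103--124.

\bibitem{Sa22} V. Salo. Universal gates with wires in a row. \emph{J. Algebraic Combin.} 55 (2022), 335--353. arXiv:1809.08050.

\bibitem{Sa18} V. Salo. Universal groups of cellular automata. arXiv:1808.08697, 2018.

\bibitem{Xu15} S. Xu. Reversible logic synthesis with minimal usage of ancilla bits. arXiv:1506.03777, 2015.

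\end{thebibliography}

\end{document}
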